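# The cutoff profile of mixtures of permuted Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a mixture of two sparse Markov chains on $n$ states, the second relabelled by a uniform permutation. Dubail proved cutoff with window $O(\sqrt{\log n})$, assuming that almost all transitions can be undone in a bounded number of steps. He left open whether this assumption is needed. We remove it, and we determine the second-order term of the mixing time. Under a condition much weaker than his, the cutoff profile is Gaussian. The profile is uniform in the starting state for the reversible model, which includes the Hermon–Sly–Sousi model of a graph with an added random matching.

## 1. Results

Let $P_1,P_2$ be stochastic matrices on $[n]$, let $p:[n]^2\to[0,1]$, and let $\sigma$ be a uniform permutation. We study
$$K(x,y)=p(x,\sigma(x))\,P_1(x,y)+\big(1-p(x,\sigma(x))\big)\,P_2(\sigma(x),\sigma(y)).$$
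For fixed $\delta>0$ and $\Delta\ge2$ we assume the following, which restates (H1)–(H3) of [7].

- **(H1)** The nonzero entries of $P_1,P_2$ are at least $\delta$. Each row and column has at most $\Delta$ of them.
- **(H2)** $2\delta\le p\le1-2\delta$.
- **(H3)** From every state, $P_1$ can reach at least $3$ states and $P_2$ at least $2$, counting the starting state.

When $K$ has a unique stationary law $\pi$, put $d_x(t)=\|K^t(x,\cdot)-\pi\|_{\rm TV}$ and $t_{\rm mix}(x,\varepsilon)=\min\{t:d_x(t)<\varepsilon\}$. We do not require irreducibility, which fails if both matrices have many zero columns. The letters $c,C$ denote positive constants depending only on $\delta,\Delta$, and "whp" means with probability $1-o(1)$.

### Previous results

Dubail [7] assumes in addition:

- **(H4)** For each $P_i$, outside a set of $o(n)$ states, every transition can be undone in a bounded number of steps.

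He proves that for fixed $x$ and $\varepsilon$, whp $|t_{\rm mix}(x,\varepsilon)-h^{-1}\log n|\le C(\varepsilon)\sqrt{\log n}$, where $h\asymp1$. He also shows that the worst-case mixing time is at most polylogarithmic, and that it can exceed any given power of $\log n$. He calls (H4) his most restrictive assumption and leaves its necessity open.

Cutoff with window $O(\sqrt{\log n})$ from every starting state is known for bounded-degree graphs with an added random matching (Hermon, Sly and Sousi [10]). More generally, it is known for superpositions of two networks with bounded degrees and conductances (Dubail [8]).

To my knowledge these are the best general results for these models, and none identifies the second-order term. Gaussian profiles are known for random regular graphs [11], non-backtracking walks [3] and random digraphs [4]. Conchon-Kerjan [6] conjectured one for the related model of random lifts, where, as here, the walk backtracks in an inhomogeneous environment.

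### New results

Let $\Phi$ be the standard normal distribution function.

**Theorem 1.** *Assume only (H1)–(H3). There are deterministic $h=h_n\in[c,C]$ and $v=v_n\in[0,C]$ such that the following hold.*

*(a) Whp $K$ has a unique stationary law, and $\max_xd_x(t)\le2\exp(-t/(\log n)^C)$ for all $t$.*

*(b) For every deterministic $x=x_n$ and every $\varepsilon\in(0,1)$,*
$$t_{\rm mix}(x,\varepsilon)=\frac{\log n}{h}+\Phi^{-1}(1-\varepsilon)\sqrt{\frac{v\log n}{h^3}}+o_{\mathbb P}\big(\sqrt{\log n}\big).\tag{1}$$

*(c) Suppose that, for a fixed $\kappa>0$, at least $\kappa n$ states of $P_1$ or of $P_2$ lie on directed cycles of length at most $1/\kappa$, loops included. Then $v$ is bounded away from $0$, and for every $\lambda\in\mathbb R$,*
$$d_x\left(\left\lfloor\frac{\log n}h+\lambda\sqrt{\frac{v\log n}{h^3}}\right\rfloor\right)\xrightarrow{\ \mathbb P\ }1-\Phi(\lambda).\tag{2}$$

Hypothesis (H4) implies the condition in (c). So (2) holds for every chain covered by [7].

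**Theorem 2.** *Assume also that $\max\pi/\min\pi$ is whp bounded by a constant. Then (1), and (2) under the condition in (c), hold uniformly over all $x\in[n]$.*

Theorem 2 gives the worst-case Gaussian profile in the models of [8] and [10], with parallel edges counted with multiplicity. It also applies when $P_1,P_2$ are doubly stochastic and $p$ is constant.

### Method

There are two main new steps. First, Lemma 3 proves transience on the covering tree without (H4), through a recursion for the expected logarithm of the escape probability. Second, Sections 3 and 4 run $n^{1-o(1)}$ walks at once and show, by symmetrisation, that the walks which have separated from all the others reach equilibrium in $(\log\log n)^{O(1)}$ further steps. This is far below the window, so a central limit theorem on the tree gives the profile.

The tree is a version of the quasi-tree of [7, 10]. Regeneration follows [10, 12], with an auxiliary coin as in [5]. The use of an approximate equilibrium comes from [4], and passing to all starting states through many fresh ones is in the spirit of [2]. The proofs use only standard probability inequalities and limit theorems.

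## 2. The walk on the tree

### 2.1 Definitions

Let $V_1,V_2$ be disjoint copies of $[n]$, called *sides*. Their elements are *labels*. Let $P$ act as $P_i$ on $V_i$, and let $\eta$ be the matching that pairs $x\in V_1$ with $\sigma(x)\in V_2$. For $a\in V_1$ and $b\in V_2$ set $p(b,a)=1-p(a,b)$.

We identify states with the pairs $[a]=\{a,\eta(a)\}$. From $\{a,b\}$ the chain picks $a$ with probability $p(a,b)$, draws $a'$ from $P(a,\cdot)$, and moves to $[a']$.

A *vertex* is a word $z=a_0\cdots a_k$ of labels from alternating sides. Its *level* is $|z|=k$ and its *inner label* is $a(z)=a_k$. One-letter words are *roots*. The *cone* $\mathcal C(z)$ consists of $z$ and its descendants.

An *environment* assigns to each $z$ an *outer label* $b(z)$ on the side opposite to $a(z)$. The vertex has *type $i$* if $b(z)\in V_i$. Put $w*a=w$ if $w$ is nonempty and $a=b(w)$, and $w*a=wa$ otherwise. From $z=wa$, the walk $X$ makes one of two kinds of step.

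- With probability $p(a,b(z))$ it makes an *inner step*, to $w*a'$ with $a'\sim P(a,\cdot)$.
- Otherwise it makes an *outer step*, to $z*a'$ with $a'\sim P(b(z),\cdot)$.

We split the outer steps into *forced* ones, of probability exactly $\delta$, and unforced ones. Paths record these marks. Every possible marked step has probability at least $\delta^2$. Walks start at a root, and can enter or leave $\mathcal C(z)$ only through $z$.

We use two environments. In the *real* one, $b(z)=\eta(a(z))$, and then $[a(X_t)]$ is the chain $K$. In the *ideal* one, the $b(z)$ are independent and uniform. The rest of Section 2 concerns the ideal environment, and $\mathbb P,\mathbb E$ average over both environment and walk. "Quenched" means given the environment. We use two facts repeatedly.

- At the first visit to $z$, the environment in $\mathcal C(z)$ is *fresh*: it is independent of the past and has its original law.
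- By (H3), every vertex has a child reachable in one step. A type 1 vertex has two children reachable in at most two steps, through children only.

### 2.2 Escape probabilities

Let $q(z)$ be the quenched probability that, after an outer step from $z$, the walk is never at $z$ again.

**Lemma 3.** $\mathbb Eq(z)\ge c$.

*Proof.* Let $q_k(z)$ be the quenched probability that, after an outer step from $z$, the walk reaches level $|z|+k$ before returning to $z$. Then $\delta^{2k}\le q_k\downarrow q$. For $z$ of type $i$ put
$$\Lambda_{k,i}=\mathbb E\log q_k(z),\qquad Q_{k,i}=\mathbb Eq_k(z).$$
Let $r_1=3$, $r_2=2$, $i'=3-i$, and
$$\phi(a)=\frac1n\sum_{b}\log\frac{p(b,a)}{p(a,b)},$$
where $b$ ranges over the side opposite to $a$. Then $|\phi|\le\log(1/\delta)$, and the sum of $\phi$ over $V_1\cup V_2$ is zero. We claim that
$$\Lambda_{k+1,i}\ge\Lambda_{k,i'}+\frac1n\sum_{b\in V_i}\phi(b)+\log(r_i-1)-CQ_{k,i'}.\tag{3}$$
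Add these two inequalities and use $\Lambda_{k+1,i}\le\Lambda_{k,i}$. This gives $Q_{k,1}+Q_{k,2}\ge(\log2)/C$. Since also $Q_{k+1,i}\ge\delta^2Q_{k,i'}$, the lemma follows by letting $k\to\infty$. It remains to prove (3).

*A recursion.* Let $z$ have type $i$ and $b=b(z)$. For $a\in V_i$ put
$$\chi_a=\frac{p(b(za),a)}{p(a,b(za))}\,q_k(za).$$
These variables are independent of $b$. They satisfy $\mathbb E\log\chi_a=\phi(a)+\Lambda_{k,i'}$ and $\mathbb E\chi_a\le Q_{k,i'}/\delta$.

From $za$, the walk makes an inner step at $za$ before reaching level $|z|+k+1$ with probability $1/(1+\chi_a)$. Let $Y$ be the $P$-chain from $b$, with return time $\tau$. Then
$$q_{k+1}(z)=1-E_b\prod_{0<j<\tau}\frac1{1+\chi_{Y_j}}\ \ge\ E_b\frac W{1+W},\qquad W=\sum_{0<j<\tau}\chi_{Y_j}.\tag{4}$$
If $\tau=\infty$, then $W=\infty$ and the last ratio is read as $1$.

*Grouping the labels.* Let $l=\lceil2\delta^{-4}\rceil$. Join distinct $a,a'\in V_i$ by an undirected edge if $P(a,a')>0$ and $a'$ leads back to $a$ in at most $l$ steps. This graph has degree at most $2\Delta$. Call a label *exceptional* if its component has fewer than $r_i$ elements.

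Every other component splits into connected *clusters* of size between $r_i$ and $C$. Indeed, take a maximal family of disjoint connected $r_i$-sets, and attach each leftover component to an adjacent set of the family.

*Exceptional labels.* Let $b$ be exceptional. By (H3), within two steps $Y$ can leave the component of $b$, without revisiting $b$, along a transition that cannot be undone in $l$ steps. Hence $P_b(\tau>l)\ge\delta^2$.

Keep only this event and the first $l$ terms of $W$ in (4). Jensen's inequality, the bound $\log\frac w{1+w}\ge\log w-w$ and the AM–GM inequality give
$$\log q_{k+1}(z)\ge2\log\delta+\log l+E_b\Big[\frac1l\sum_{j=1}^l\log\chi_{Y_j}-\sum_{j=1}^l\chi_{Y_j}\ \Big|\ \tau>l\Big].$$
By the choice of $l$,
$$\mathbb E[\log q_{k+1}(z)\mid b]\ge\Lambda_{k,i'}+\phi(b)+\log2-CQ_{k,i'}.\tag{5}$$

*Clusters.* Let $\Gamma$ be a cluster. Watch $Y$ at its visits to $\Gamma$, and replace the possibility of leaving $\Gamma$ forever by a loop. In the resulting chain, each label leads to every other within $C$ steps with probability at least $c$. So its stationary law $\pi_\Gamma$ has bounded ratios, and its return times have bounded second moments.

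For $b\in\Gamma$, let $W'$ be the analogue of $W$ for this chain. Then $W$ dominates $W'$ stochastically, since $W=\infty$ if $Y$ leaves $\Gamma$ forever before returning to $b$. With $\Sigma=\sum_{a\in\Gamma\setminus b}\chi_a$,
$$E_bW'=\sum_{a\in\Gamma\setminus b}\frac{\pi_\Gamma(a)}{\pi_\Gamma(b)}\chi_a,\qquad E_bW'^2\le C\Sigma^2\le C\Sigma\,E_bW'.$$
By (4) and Cauchy–Schwarz, $q_{k+1}(z)\ge E_bW'/(1+C\Sigma)$. By AM–GM,
$$\log q_{k+1}(z)\ge\log(|\Gamma|-1)+\frac1{|\Gamma|-1}\sum_{a\in\Gamma\setminus b}\Big(\log\chi_a+\log\frac{\pi_\Gamma(a)}{\pi_\Gamma(b)}\Big)-C\Sigma.$$
Take expectations and sum over $b\in\Gamma$. The terms involving $\pi_\Gamma$ cancel; a similar symmetry is used in [7]. Summing over the clusters and adding (5) for the exceptional labels proves (3). ∎

### 2.3 Regeneration

A time $u\ge1$ is a *record* if $X_u$ has type 1 and $|X_u|>|X_j|$ for all $j<u$. A record is a *regeneration* if the next step is forced and $X_u$ is never visited again. Let $T_1<T_2<\cdots$ be the regenerations, and put $T_0=0$ and $Z_k=X_{T_k}$. The next lemma adapts arguments of [1, 7].

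**Lemma 4.** *For some constant $\gamma\in(0,1]$:*

*(a) $\mathbb P(q(z)<\epsilon)\le C\exp(-\epsilon^{-c})$.*

*(b) The walk visits more than $k$ vertices of a given level with probability at most $(1-c)^k$.*

*(c) $\mathbb P(T_1>u)\le Ce^{-u^\gamma}$.*

*Proof.* (a) There are $2^k$ descendants of $z$ at level $|z|+2k$ that can be reached in at most $3k$ steps without returning to $z$. They can be chosen without looking at their cones. By Lemma 3 and independence, one of them has $q\ge c$, except with probability $(1-c)^{2^k}$. In that case $q(z)\ge c\delta^{6k+1}$.

(b) At each first visit to a vertex of this level, the walk stays in its cone forever with conditional probability at least $\delta\,\mathbb Eq$.

(c) Let $\theta_k$ be the hitting time of level $k$. By (a), (b) and freshness, the following holds outside probability $Ce^{-k^c}$: at most $k$ vertices are visited on each of the levels $0,\dots,k-1$, and all of them have $q\ge k^{-1/2}$.

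At each visit to such a vertex, the walk escapes into its cone with quenched probability at least $\delta k^{-1/2}$. So the vertex is visited more than $k$ times with probability at most $e^{-\delta\sqrt k}$. Moreover, a return from $X_{\theta_k}$ to level $0$ must pass through all its ancestors. Therefore
$$\mathbb P(\theta_k>k^3)+\mathbb P(X\text{ visits level }0\text{ after }\theta_k)\le Ce^{-k^c}.\tag{6}$$

Take $k$ even, and $e\in\{0,1\}$ such that the levels $jk+e$ have type 1. For $1\le j\le k$, say that trial $j$ succeeds if the walk makes a forced step at time $\theta_{jk+e}$ and gains $k$ levels before returning to that vertex. Given the earlier trials, this has probability $\delta\,\mathbb Eq_k\ge c$. By (6), a given trial succeeds and is followed by a later return with probability at most $Ce^{-k^c}$. Thus $T_1\le\theta_{k^2+1}\le(k^2+1)^3$ outside probability $Ce^{-k^c}$. ∎

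Let $\mathbb Q_i$ be the law $\mathbb P$ from a root of type $i$, conditioned on a forced first step and no return to the root. By Lemma 3, $\mathbb Q_i\le C\,\mathbb P$.

For $1\le t\le u$, let $\mathcal B_{t,u}$ be the set of paths of length $u$ such that:

- the first step is forced, the root is not revisited, and $u$ is a record;
- there is no record $j\in[t,u)$, followed by a forced step, for which $X_j$ is not revisited up to time $u$.

Under $\mathbb Q_i$, the first regeneration at or after $t$ equals $u$ exactly when $X_{[0,u]}\in\mathcal B_{t,u}$, the next step is forced, and $X_u$ is never revisited. The quenched probability of the path depends only on the environment outside $\mathcal C(X_u)$. The other two requirements have probability $\delta q(X_u)$, which depends only on the environment inside.

Summing over paths gives the usual renewal structure. After $T_k$, the environment in $\mathcal C(Z_k)$ and the walk have law $\mathbb Q_1$, independently of the earlier path and the outside environment.

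Let *block $k$* consist of the path on $[T_k,T_{k+1}]$ and the environment in $\mathcal C(Z_k)\setminus\mathcal C(Z_{k+1})$, seen from $Z_k$. Blocks $1,2,\dots$ are i.i.d. under $\mathbb P$, $\mathbb Q_1$ and $\mathbb Q_2$. Under $\mathbb Q_1$ this includes block $0$. For $\zeta\in\mathcal B_{1,u}$ and any function $g\ge0$ of the environment outside $\mathcal C(\zeta_u)$,
$$\mathbb E_{\mathbb Q_1}\big[g;\,T_1=u,\ X_{[0,u]}=\zeta\big]=\delta\,\mathbb E\big[g;\,X_{[0,u]}=\zeta\ \big|\ \text{first step forced}\big].\tag{7}$$

Put $\rho(u)=\mathbb Q_1(T_1=u)$. We will need
$$\rho(2),\ \rho(3)\ge c.\tag{8}$$
For $\rho(2)$, apply (7) to two outer steps. For $\rho(3)$, insert an inner step between them. This is possible when the outer label $b$ of the root starts a directed path on three distinct labels. If $b$ does not, then (H3) forces a path $b'\to b\to b''$ on distinct labels, with $b'$ an out-neighbour of $b$. So at least $n/(\Delta+1)$ labels of $V_1$ start such a path.

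Let $F(z)$ be the quenched probability that the walk from the root ever visits $z$.

**Lemma 5.** *We have $\mathbb EF(Z_k)\le Ce^{-ck}$ and, after decreasing $\gamma$, $\mathbb EF(X_u)\le Ce^{-u^\gamma}$.*

*Proof.* Using only $b(Z_j)$, choose two children of $Z_j$ reachable in at most two steps. One of them, $w_j$, is not an ancestor of $Z_{j+1}$. Since $|Z_{j+1}|\ge|Z_j|+2$, a walk from $Z_j$ visits $Z_{j+1}$ with probability at most $1-\delta^5q(w_j)$.

This bound is a function of block $j$. By Lemma 4(a) and $\mathbb Q_1\le C\,\mathbb P$, its mean is at most $1-c$. Multiplying over $j$ gives the first claim. For the second, use $F(X_u)\le F(Z_k)+\mathbf 1_{T_k>u}$ with $k=\lceil\sqrt u\rceil$, and Lemma 4(c). ∎

### 2.4 The central limit theorem

Let $f(z,w)$ be the quenched probability that, after an outer step from $z$, the walk visits $w$ before returning to $z$. Under $\mathbb Q_i$ define
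$$I_t=-\log f(X_0,X_t),\qquad t\ge1.$$
Following the path itself shows that
$$0\le I_t\le Ct,\qquad I_{t+j}\le I_t+Cj.\tag{9}$$

**Proposition 6.** *There are $h\in[c,C]$ and $v\in[0,C]$ such that, under $\mathbb Q_1$ and $\mathbb Q_2$, the Lévy distance between the law of $(I_t-ht)/\sqrt t$ and $\mathcal N(0,v)$ tends to $0$ as $t\to\infty$, uniformly in $n$. Under the condition in Theorem 1(c), $v$ is bounded away from $0$.*

The proof uses almost additivity, as in [13]. Related theorems in deterministic environments appear in [6, 9].

*Proof.* Put $S_{j,k}=-\log f(Z_j,Z_k)$. For $j<k<l$, the ratio $f(Z_j,Z_l)/f(Z_j,Z_k)$ is the probability of reaching $Z_l$ before $Z_j$, starting from $Z_k$. It is at least $\delta f(Z_k,Z_l)$. It is at most $f(Z_k,Z_l)/q(Z_k)$, because the expected number of outer steps from $Z_k$ is at most $1/q(Z_k)$. Thus
$$|S_{j,l}-S_{j,k}-S_{k,l}|\le\xi_k:=-\log(\delta q(Z_k)),\qquad\|\xi_k\|_4\le C,\tag{10}$$
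where the moment bound follows from Lemma 4(a).

*The constants.* Work under $\mathbb Q_1$, and let $\bar\tau=\mathbb E_{\mathbb Q_1}T_1$. By (10), the means of $S_{0,k}$ are additive up to a constant. So they lie within $C$ of $kh\bar\tau$ for some $h$. We have $h\le C$ by (9). Since $f(Z_0,Z_k)\le F(Z_k)/\delta$, Lemma 5 and Jensen's inequality give $h\ge c$.

Put $U_{j,k}=S_{j,k}-h(T_k-T_j)$. These variables have bounded means and also satisfy (10). Let $\bar U_k$ be the centred version of $U_{0,k}$. Comparing $\bar U_{2k}$ with the sum of two independent copies of $\bar U_k$ gives
$$\big|\|\bar U_{2k}\|_2-\sqrt2\|\bar U_k\|_2\big|\le C,\qquad\|\bar U_{2k}\|_4\le\big(2\|\bar U_k\|_4^4+6\|\bar U_k\|_2^4\big)^{1/4}+C.$$
By the first inequality, there is $v\in[0,C]$ with $\big|\|\bar U_k\|_2-\sqrt{v\bar\tau k}\big|\le C$ whenever $k$ is a power of two. The second then gives $\|U_{0,k}\|_4\le C\sqrt k$ for powers of two. Binary expansion and (10) extend this bound to all $k$.

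*Convergence.* Work under either $\mathbb Q_i$. Define $k(t)$ by $T_{k(t)}\le t<T_{k(t)+1}$. Then $k(t)=t/\bar\tau+O_{\mathbb P}(\sqrt t)$. The largest of the first $t+1$ gaps $T_{k+1}-T_k$ is $o_{\mathbb P}(\sqrt t)$. Since $X_t\in\mathcal C(Z_{k(t)})$, (9) gives
$$I_t-ht=U_{0,k(t)}+o_{\mathbb P}(\sqrt t).$$
Choose a power of two $m\in[t^{0.6},2t^{0.6})$, and let $J=\lfloor t/(\bar\tau m)\rfloor-1$. With probability tending to one, $1+Jm<k(t)\le1+(J+3)m$. By (10),
$$U_{0,k(t)}=U_{0,1}+\sum_{j=0}^{J-1}U_{1+jm,\,1+(j+1)m}+U_{1+Jm,\,k(t)}+O_{\mathbb P}(J).$$
Here $J=O(t^{0.4})$ and $U_{0,1}=O_{\mathbb P}(1)$. A union bound over the values of $k(t)$ shows that the third term exceeds $\epsilon\sqrt t$ in absolute value with probability at most $Cm^3/(\epsilon^4t^2)+o(1)=o(1)$.

The middle sum has i.i.d. terms, mean $O(J)$ and variance $(v+o(1))t$. Its fourth moments sum to $O(Jm^2)=o(t^2)$. Lyapunov's theorem gives the claim, and all the estimates are uniform in $n$.

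*Positive variance.* Condition on the environment and the endpoint of every block. This determines $S_{0,k}$ and leaves the durations independent. So $v\bar\tau$ is at least $h^2$ times the expected conditional variance of $T_1$ under $\mathbb Q_1$.

Take a path $z_0,\dots,z_4$ which moves to a child at every step, with only the first step forced. Choose each child using only the outer label of its parent. The vertices $z_1,z_2$ have different types. So with probability at least $\kappa$, the outer label of one of them lies on a cycle of length at most $1/\kappa$.

Insert a tour of this cycle, with no forced step. The tour stays at levels at most $3$. We obtain two possible paths for block $0$, with the same endpoint and different lengths. By (7), the expected conditional variance is at least $\frac12\kappa\,\delta^{C(1+1/\kappa)}$. ∎

## 3. Coupling many walks

From now on $n$ is large, $L=\log n$, and
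$$R=\lceil(\log L)^{2/\gamma}\rceil,\quad s=\lceil R^{5/\gamma}\rceil,\quad\ell=\lceil L^{1/3}\rceil,\quad\bar t=\lceil L^2\rceil,$$
$$N=\lfloor ne^{-R^4}\rfloor,\qquad N_-=\lfloor ne^{-L^{2/5}}\rfloor.$$
A quantity is *negligible* if it is bounded by a deterministic sequence that is $O(L^{-A})$ for every $A$. For example, $e^{-R^\gamma}$ is negligible. All such bounds, and all $o(1)$ terms in Sections 3 and 4, are uniform in the other parameters. A partial matching is *sparse* if it has at most $ne^{-R^2}$ pairs.

We use two kinds of walk from a root $a$, both conditioned to start with a forced step.

- A *real walk* moves in the real environment. It is killed if it returns to the root vertex within $R$ steps. Its *position* is its state.
- An *ideal walk* moves in the ideal environment. It is killed at any return to the root. Its *position* is its vertex.

Let $M_t(a,\cdot)$ be the subprobability law, given $\eta$, of the position of a real walk at time $t$. Then $M_{t+1}=M_tK$ for $t\ge R$.

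A *family* consists of walks from the same root, independent given the environment and observed up to time $\bar t$. A walk is *alone at time $u$* if it is alive and no other walk of its family visits its time-$u$ position by time $\bar t$.

For an ideal walk, let $\mathcal E$ be the following event: either it is killed within $R$ steps, or it is never killed and $T_{j+1}-T_j<R$ for all $0\le j\le\bar t$. No return to the root is possible after $T_1$. So by Lemma 4(c), $\mathcal E^c$ has negligible probability.

**Lemma 7.** *Condition on $\eta\supset\eta_0$, with $\eta_0$ sparse. Let $a_1,\dots,a_m$ be distinct labels unmatched in $\eta_0$. Take a family of $k$ walks from each, where $mk(\bar t+1)\le ne^{-R^2}$. The real and ideal systems can be coupled, and each walk declared good or bad, so that the following hold. Here $\beta_j$ is the fraction of bad walks in family $j$.*

*(i) Good real walks coincide with their ideal versions up to time $\bar t$. Distinct vertices visited by good walks give distinct states. Non-root vertices among them give states containing none of $a_1,\dots,a_m$.*

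*(ii) For each $u\le\bar t$, at most $2(\bar t+1)k\beta_j$ good walks of family $j$ are alone at time $u$ in one system but not in the other.*

*(iii) $\mathbb E\beta_j$ is negligible.*

*(iv) Suppose $m\le e^{R^3}$ and $k\le N$. Let $\nu_j\in[0,L^{-2}]$ have sum at most $1$. Then $\sum_j\nu_j\mathbf 1\{\beta_j>L^{-4}\}\le L^{-1/4}$ with probability at least $1-n^{-4}$.*

*Proof.* Drive each walk by its own sequence of independent uniform variables. Run the ideal walks up to time $\bar t$, family by family, exposing $b(z)$ at the first visit to $z$. Let $\mathcal N(z)$ be the set of labels reachable from $b(z)$ in at most $R$ steps of $P$.

Call a vertex *eligible* if it is a root, or if it has the form $wa$ with $a\in\mathcal N(w)\setminus\{a_1,\dots,a_m\}$. At the first visit to an eligible $z$, *accept* it if both its labels are currently unmatched, and add $\{a(z),b(z)\}$ to the matching. At the end, complete the matching uniformly to obtain $\eta$.

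Given the past and acceptance, $b(z)$ is uniform among the unmatched labels of its side. So $\eta$ has the required law, even conditionally on the driving variables. Run the real walks with the same variables. Each agrees with its ideal version as long as it visits only accepted vertices, provided $\mathcal E$ holds.

Let $E_j$ be the event that $a_j$ is matched before family $j$ starts. Declare a walk of family $j$ *good* if $E_j$ fails, $\mathcal E$ holds, and for every vertex $z$ it visits, $\mathcal N(z)$ is disjoint from:

- $\{a_1,\dots,a_m\}$ and the labels matched before family $j$ starts;
- $\mathcal N(z')$, for every other vertex $z'$ visited by family $j$.

On $\mathcal E$, a walk that visits $w$ at a time $u\le\bar t$ is either killed or at level at least $|w|+2$ from time $u+R$ on. So every child $wa$ that it visits has $a\in\mathcal N(w)$. Hence all the vertices of a good walk are eligible.

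An eligible non-root vertex $z$ with parent $w$ has $b(z)\in\mathcal N(z)$ and $a(z)\in\mathcal N(w)\setminus\{b(w)\}$. Siblings have distinct inner labels. The disjointness conditions therefore imply that all the vertices of a good walk are accepted. This proves (i).

For (ii), consider a good walk on which the two systems disagree. By (i), no other good walk of its family visits its position. The real or ideal version of some bad walk must do so. These positions are distinct, and each version of a bad walk visits at most $\bar t+1$ positions.

For (iii), the event $E_j$ requires an earlier outer label to equal $a_j$. So it has probability at most $e^{-R^2}$. Now condition on the earlier families, which use disjoint cones. Expose a given walk of family $j$ first, and then the others. Each new outer label is uniform, and forward and backward $P$-balls of radius $R$ have at most $\Delta^{R+1}$ elements. So the disjointness conditions fail with probability at most $C\bar t\Delta^{2R+2}e^{-R^2}$. Thus, off $E_j$, the conditional mean of $\beta_j$ is negligible.

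For (iv), the number of events $E_j$ that occur is dominated by a binomial variable with mean $m^2k(\bar t+1)/n=o(1)$. It exceeds $L$ with probability at most $n^{-5}$, and otherwise these indices have total weight at most $1/L$. For the remaining indices, use the conditional bound just proved and Azuma's inequality. Since $\sum\nu_j^2\le L^{-2}$, a deviation of $L^{-1/3}$ has probability at most $\exp(-L^{4/3}/2)$. ∎

For $t\le u\le t+R$, let $\mathcal R_{t,u}$ be the event that $X_{[0,u]}\in\mathcal B_{t,u}$, the next step is forced, and the vertex $X_u$ is not revisited during the next $R$ steps. By the definition of $\mathcal B_{t,u}$, these events are disjoint for fixed $t$. Each of them implies that a real walk is never killed.

For $R\le t\le\bar t-2R$, define three probabilities, given $\eta$, for real walks from $a$.

- $G(a)$: the walk is alive at time $R$.
- $A_t(a)$: in a family of $N$ walks, for some $u\in[t,t+R]$, the first walk satisfies $\mathcal R_{t,u}$, is alone at time $u$, and has not itself visited its time-$u$ position before.
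- $H_t(a)$: in a family of $N_-$ walks, the first walk is alive and not alone at time $t$.

Write $\bar q(a)=\mathbb Eq(a)\ge c$ and $\nu[g]=\sum_a\nu(a)g(a)$. Put
$$\alpha_t=\min_i\mathbb Q_i(I_{t+R}\ge L),\qquad\alpha'_t=\min_i\mathbb Q_i(I_t\le L-2L^{2/5}).$$

**Lemma 8.** *Condition on $\eta\supset\eta_0$, with $\eta_0$ sparse. Let $\nu$ be a measure on at most $e^{R^3}$ unmatched labels, with mass at most $1$ and atoms at most $L^{-2}$. With probability at least $1-n^{-2}$,*
$$\nu[G]=\nu[\bar q]+o(1),\qquad\nu[A_t]\ge\alpha_t\,\nu[\bar q]-o(1),\qquad\nu[H_t]\ge\alpha'_t\,\nu[\bar q]-o(1).$$

*Proof.* We first estimate the three probabilities for ideal walks, averaged over the environment. The first is $\bar q(a)+o(1)$.

For the second, suppose that the first walk is never killed, satisfies $\mathcal E$, and has $I_{t+R}\ge L$. Let $u$ be its first regeneration at or after $t$. Then $\mathcal R_{t,u}$ holds, and $I_u\ge L-CR$ by (9). Another walk visits $X_u$ with conditional probability at most $Ne^{-I_u}=o(1)$. So the second probability is at least $\bar q(a)\alpha_t-o(1)$.

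For the third, put $\theta=e^{2L^{2/5}}/n$. By Lemma 4(b), the expected number of vertices $z$ with $|z|\le t$ and $f(a,z)\ge\theta$ is at most $Ct/\theta$. If an ideal walk is at $z$ at time $t$ with quenched probability $g$, then the first walk is there and alone with probability at most $g(1-g)^{N_--1}\le1/N_-$. Since $t/(\theta N_-)=o(1)$, the third probability is at least $\bar q(a)\alpha'_t-o(1)$.

Now apply Lemma 7 to the support of $\nu$, separately for each of the three properties. Let $\hat g_j$ and $\tilde g_j$ be the fractions of real and ideal walks of family $j$ that have the property. By (i) and (ii), $|\hat g_j-\tilde g_j|\le L^3\beta_j$. The $\tilde g_j$ are independent. By (iv) and Hoeffding's inequality,
$$\Big|\sum_j\nu(a_j)\big(\hat g_j-\mathbb E\tilde g_j\big)\Big|\le2L^{-1/4}$$
outside an event of probability $2n^{-4}$.

By Markov's inequality, this exceptional event has conditional probability at most $1/n$ given $\eta$, except with probability $2n^{-3}$. Finally, $\mathbb E[\hat g_j\mid\eta]$ equals $G(a_j)$, $A_t(a_j)$ or $H_t(a_j)$, respectively. ∎

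## 4. An approximate equilibrium

Let $\|\cdot\|$ be the $\ell^1$ norm, and $|\mu|$ the mass of a measure $\mu$. Write $\mu\approx\mu'$ if $\|\mu-\mu'\|$ is negligible, and $\mu\gtrsim\mu'$ if $\|(\mu'-\mu)_+\|$ is negligible. Put
$$\psi_t=\frac1n\sum_{a\in V_2}M_t(a,\cdot).$$

**Lemma 9.** *Condition on $\eta\supset\eta_0$, with $\eta_0$ sparse. Let $S\subset V_2$ consist of at most $N$ unmatched labels. With probability at least $1-e^{-\sqrt n}$, we have $|\psi_s|\ge c$, and*
$$\Xi:=\frac1N\Big\|\sum_{a\in S}\big(M_s(a,\cdot)-\psi_s\big)\Big\|$$
*is negligible.*

*Proof.* Fix an injection $a\mapsto a'$ from $S$ into the unmatched labels of $V_2\setminus S$, with image $S'$. Let $\epsilon=e^{-2R^4}$. For $a\in S\cup S'$, obtain $\widetilde M(a)$ from $M_s(a,\cdot)$ by two deletions. First discard the trajectories that visit a state containing a label of $S\cup S'$ at some time in $[1,s]$. Then delete all atoms larger than $\epsilon$.

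Both deletions remove negligible expected mass. For the first, use Lemma 7(i) and (iii), with roots $S\cup S'$ and $k=1$.

For the second, take a single family of $k=\lceil1/\epsilon\rceil+1$ walks from $a$. The deleted mass is at most twice the probability that the first walk is alive and not alone at time $s$. By Lemma 7, we may compute the mean of this probability in the ideal system, up to a negligible error. There it is at most $Ck\,\mathbb EF(X_s)\le Ce^{2R^4-R^5}$, by Lemma 5.

Now condition on the partners of all labels in $V_2\setminus(S\cup S')$, and on the unordered pairs $\{\eta(a),\eta(a')\}$ for $a\in S$. The orders of these pairs are independent and uniform. Because of the first deletion, reversing one pair exchanges $\widetilde M(a)$ with $\widetilde M(a')$ and leaves the other measures unchanged.

So $\sum_{a\in S}(\widetilde M(a)-\widetilde M(a'))$ is a sum of fixed vectors with independent signs. Its expected squared $\ell^2$ norm is at most $2N\epsilon$. By Cauchy–Schwarz,
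$$\frac1N\,\mathbb E\Big\|\sum_{a\in S}\big(\widetilde M(a)-\widetilde M(a')\big)\Big\|\le\sqrt{2n\epsilon/N}\le2e^{-R^4/2}.$$
Restore the deleted mass, and average over a uniformly chosen injection. Each $a'$ is then uniform on $V_2$ up to a negligible error. By Jensen's inequality, $\mathbb E\Xi$ is negligible. Also $\mathbb E|\psi_s|\ge c$, by Lemmas 3 and 7.

Finally, exchanging the partners of two labels affects $M_s(a,\cdot)$ for at most $2(2\Delta)^{s+1}$ labels $a\in V_2$. So it changes $\Xi$ and $|\psi_s|$ by at most $n^{-1+o(1)}$. Expose the pairs one at a time and apply Azuma's inequality, as in [14]. Deviations of size $n^{-1/5}$ have probability at most $\exp(-n^{3/5-o(1)})$. ∎

Put $s_1=s+R^5$ and $\hat\pi=\psi_{s_1}/|\psi_{s_1}|$.

**Proposition 10.** *Whp all of the following hold.*

*(a) $\max\hat\pi\le C(2\Delta)^{s_1}/n$.*

*(b) $\hat\pi K\approx\hat\pi$.*

*(c) $M_{t'}(a,\cdot)\gtrsim A_t(a)\,\hat\pi$ for all labels $a$, all $t\ge R$, and all $t'$ with $t+R+s_1\le t'\le\bar t$.*

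*Proof.* Part (a) follows from $|\psi_{s_1}|=|\psi_s|\ge c$ and the bound $2\Delta$ on in-degrees.

*Step 1: splitting the walk.* Take $N$ real walks, independent given $\eta$, in one of two ways. Either all start from a fixed root $a$, or their roots are a uniformly chosen sequence of distinct labels of $V_2$. Accordingly, let $\bar M_t$ be $M_t(a,\cdot)$ or $\psi_t$.

Fix $1\le t\le u\le t+R\le\bar t$. Run the walks to time $u$, revealing only the pairs they visit before time $u$. *Select* a walk if:

- its path lies in $\mathcal B_{t,u}$;
- its final label $a(X_u)$ is in no revealed pair, and is not the final label of another walk.

Let $S\subset V_2$ be the set of final labels of the selected walks, and define the measure
$$\mu_u=\frac\delta N\,\mathbb E[\mathbf 1_S\mid\eta].$$
The events $\mathcal R_{t,u}$ are disjoint, so the Markov property gives
$$\bar M_{t'}\ge\sum_{u=t}^{t+R}\mu_uM_{t'-u},\qquad t'\ge t+2R.\tag{11}$$

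The revealed pairs form a sparse matching. Given them and the trajectories, $\eta$ is uniform among its completions. So Lemma 9 applies to $S$. Take conditional expectations given $\eta$ and use Markov's inequality. Outside probability $ne^{-\sqrt n}$,
$$\mu_uM_s\approx|\mu_u|\,\psi_s.\tag{12}$$
By a union bound, whp (12) holds for both choices of roots and all $a,t,u$. Multiplying by powers of $K$ extends it from $s$ to all later times, with the same error.

*Step 2: a renewal equation.* Use the random roots, with $t=1$ and $u\le R$. Apply Lemma 7 with $k=1$. A good walk with path in $\mathcal B_{1,u}$ is selected unless a bad walk visits its final state, and these final states are distinct. So $|S|/N$ differs, by an amount of negligible mean, from the fraction of ideal paths in $\mathcal B_{1,u}$.

The ideal walks use disjoint cones, so they are independent. By (7), each has its path in $\mathcal B_{1,u}$ with probability $\rho(u)/\delta$. Hence $\mathbb E\big||\mu_u|-\rho(u)\big|$ is negligible. By Markov's inequality, (11) and (12), whp
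$$\psi_{s+R}\gtrsim\sum_{u=1}^R\rho(u)\,\psi_{s+R-u}.$$
The mass of $\rho$ beyond $R$ is negligible, so we may replace $\rho$ by its normalised restriction to $[1,R]$. The two sides then have equal mass, and $\gtrsim$ becomes $\approx$. Multiplying by powers of $K$ gives a single negligible $\epsilon_n$ such that
$$\Big\|\psi_{s+j}-\sum_{u=1}^R\rho(u)\,\psi_{s+j-u}\Big\|\le\epsilon_n\qquad\text{for all }j\ge R.$$

*Step 3: proof of (b).* Set $y_j=\psi_{s+j}$ for $0\le j<R$, and $y_j=\sum_u\rho(u)y_{j-u}$ for $j\ge R$. By induction, $\|y_j-\psi_{s+j}\|\le j\epsilon_n$. Let $\Omega_k$ be the diameter of $\{y_j:j\ge k\}$. By convexity, it equals the diameter of $\{y_k,\dots,y_{k+R-1}\}$.

By (8), $\rho$ contains a component of mass at least $c$ that is uniform on $\{2,3\}$. The usual binomial estimate then shows that $\rho^{*g}$ is within total variation $C/\sqrt g$ of its shift by one.

Iterate the recursion $g$ times. Any two of $y_{k+gR},\dots,y_{k+gR+R-1}$ become convex combinations of $\{y_j:j\ge k\}$, with coefficients within total variation $CR/\sqrt g$ of each other. For a suitable $g=O(R^2)$ this gives $\Omega_{k+gR}\le\Omega_k/2$. Hence $\Omega_{R^5}\le Ce^{-cR^2}$, which proves (b).

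*Step 4: proof of (c).* Use the fixed root $a$. By (12) and (b),
$$\mu_uM_{t'-u}\approx|\mu_u|\,\psi_{t'-u}\approx|\mu_uM_s|\,\hat\pi.$$
Now $|\mu_uM_s|$ is the probability, given $\eta$, that the first walk is selected at time $u$ and satisfies $\mathcal R_{t,u}$. So $\sum_u|\mu_uM_s|\ge A_t(a)$, and (11) gives (c). ∎

## 5. Proofs of the theorems

### 5.1 The worst-case bound

**Lemma 11.** *Whp every set $B$ of at most $\sqrt n$ states has at least $c|B|$ out-neighbours outside $B$.*

*Proof.* Let $|B|=k$, and let $B_i$ be its set of labels in $V_i$. Suppose $B$ has fewer than $k/(24\Delta)$ out-neighbours outside $B$. Then at most $k/24$ arcs of $P_i$ leave $B_i$.

By (H3), every weak component of $B_i$ with fewer than $r_i$ labels has an arc leaving $B_i$. So $B_1$ has at most $(\frac13+\frac1{24})k$ components, and $B_2$ has at most $(\frac12+\frac1{24})k$.

In a graph of bounded degree, the number of $k$-sets with $j$ components is at most $\binom njC^k\le(eC)^k(n/k)^j$. Also $\mathbb P(\eta(B_1)=B_2)\le(k/n)^k$. So the failure probability is at most
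$$\sum_{1\le k\le\sqrt n}C^k(k/n)^{k/12}=o(1).\qquad∎$$

*Proof of Theorem 1(a).* Fix $x$, and reveal the states reachable from $x$ within $k=\lceil C\log L\rceil$ steps. On the event of Lemma 11, for $C$ large, at least $L^2$ unmatched labels can be drawn at step $k+1$. Whenever this is so, let $\nu$ be uniform on $\lceil L^2\rceil$ of them.

Take $t=\lceil2L/h\rceil$, so that $\alpha_t\to1$ by Proposition 6. By Lemma 8 and a union bound, whp every $x$ has such a label $a$ with $A_t(a)\ge c$. Put $t_1=k+1+t+\ell$. By Proposition 10(c),
$$K^{t_1}(x,\cdot)\ge\delta^{2k+3}M_{t+\ell}(a,\cdot)\gtrsim L^{-C}\hat\pi\qquad\text{for every }x.$$
Any two rows of $K^{t_1}$ therefore overlap in mass at least $L^{-C}/2$. So $K^{t_1}$ contracts total variation by a factor $1-L^{-C}/2$. Since $t_1=O(L)$, this proves (a). ∎

Take $j$ to be a sufficiently large power of $\lceil L\rceil$. By Proposition 10(b) and Theorem 1(a), whp
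$$\hat\pi\approx\hat\pi K^j\approx\pi.\tag{13}$$

### 5.2 The distance from an arbitrary state

Define
$$\operatorname{stay}(x)=\max_{|B|\le e^{R^2}}\ \mathbb P\big(\text{the chain from }x\text{ stays in }B\text{ up to time }\ell\ \big|\ \eta\big).$$

**Proposition 12.** *Let $t=t_n$ be deterministic and of order $L$, and let $\epsilon>0$. Whp, for all $x$,*
$$d_x(t+2\ell)\le1-\alpha_t+\operatorname{stay}(x)+\epsilon,\qquad d_x(t+\ell)\ge\alpha'_t-\operatorname{stay}(x)-\epsilon.$$

*Proof.* Fix a large integer $J$ and a state $x$.

*Exploration.* To *saturate* a set $D\ni x$ of states, repeat the following for as long as possible. If, with probability more than $L^{-2}$, the chain from $x$ first leaves $D$ by time $\ell$ and does so by drawing a particular label $a$, add $[a]$ to $D$.

Let $D_1$ be the saturation of $\{x\}$. Let $D_{j+1}$ be the saturation of the set of states reachable from $D_j$ within $R+1$ steps. Constructing $D_j$ reveals only the pairs in $D_j$.

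Each state added during a saturation is visited by time $\ell$ with probability more than $L^{-2}$. There are at most $(\ell+1)L^2$ such states. Hence
$$|D_J|\le(\ell+1)L^2(2\Delta+1)^{J(R+1)}\le e^{R^2}.$$

*Trials.* Lift the chain to the tree with the real environment, and let $\tau_j$ be its exit time from $D_j$. The vertex $X_{\tau_j}$ is new, so the label just drawn is its inner label. Say that trial $j$ *succeeds* if the next step is forced and $X_{\tau_j}$ is not revisited within $R$ steps. The outcome is decided before $\tau_{j+1}$. Put
$$\nu_j(a)=\delta\,\mathbb P\big(\tau_j\le\ell,\ a(X_{\tau_j})=a,\ \text{trials }1,\dots,j-1\text{ fail}\ \big|\ \eta\big).$$
This measure is determined by the pairs in $D_j$. It is supported on at most $2\Delta|D_j|$ unmatched labels, and its atoms are at most $L^{-2}$. So whp the conclusions of Lemma 8 hold for every $\nu_j$, $j\le J$, and every $x$.

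The probability that $\tau_j\le\ell$ and trial $j$ is the first success equals $\nu_j[G]$. These probabilities sum to at most $1$, and $\nu_j[G]\ge c|\nu_j|-o(1)$. Since $|\nu_j|$ is non-increasing, $|\nu_J|\le C/J+o(1)$. Moreover,
$$1-\operatorname{stay}(x)\le\mathbb P(\tau_J\le\ell\mid\eta)\le\sum_{j<J}\nu_j[G]+|\nu_J|/\delta.$$
With $\nu=\sum_{j\le J}\nu_j$, we conclude that
$$\nu[\bar q]\ge1-\operatorname{stay}(x)-C/J-o(1).\tag{14}$$

Write $\nu=\sum_{u\le\ell}\nu^{(u)}$ according to the value of the exit time. Decomposing at the first successful trial gives
$$K^{t'}(x,\cdot)\ge\sum_{u\le\ell}\nu^{(u)}M_{t'-u},\qquad t'\ge\ell+R.\tag{15}$$

*Upper bound.* By (15), Proposition 10(c) and (13), we have $K^{t+2\ell}(x,\cdot)\gtrsim\nu[A_t]\,\pi$. Now apply Lemma 8 and (14), with $J$ large.

*Lower bound.* Let $B_a$ be the set of states that a real walk from $a$ visits by time $\bar t$ with probability at least $1/(LN_-)$. Then
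$$|B_a|\le(\bar t+1)LN_-,\qquad H_t(a)\le M_t(a,B_a)+1/L.$$
Let $B$ be the set of states reachable within $\ell$ steps from some $B_a$ with $\nu(a)>0$. Then $|B|\le n\exp(-L^{2/5}+O(\ell))$. By Proposition 10(a) and (13), $\pi(B)=o(1)$. On the other hand, (15) gives $K^{t+\ell}(x,B)\ge\nu[H_t]-o(1)$. Apply Lemma 8 and (14) again. ∎

### 5.3 Conclusion

It suffices to argue along subsequences on which $h$ and $v$ converge. Let $w=\lim\sqrt{v/h^3}$, and let $Z$ be a standard normal variable. Take $t=L/h+(\lambda+o(1))\sqrt L$, with $\lambda\ne0$ if $w=0$. By Proposition 6, both $1-\alpha_t$ and $\alpha'_t$ tend to $\mathbb P(wZ>\lambda)$. Since $\ell=o(\sqrt L)$, Proposition 12 gives
$$\big|d_x(t)-\mathbb P(wZ>\lambda)\big|\le\operatorname{stay}(x)+o_{\mathbb P}(1),\tag{16}$$
with an error term that is uniform in $x$.

The function $d_x$ is non-increasing. So (16) yields (1) whenever $\operatorname{stay}(x)\to0$ in probability. Together with the lower bound on $v$ in Proposition 6, it also yields (2). It remains to bound $\operatorname{stay}(x)$.

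*Proof of Theorem 1(b) and (c).* Fix $x$. By Cauchy–Schwarz,
$$\operatorname{stay}(x)^2\le e^{R^2}\sum_yK^\ell(x,y)^2.$$
At most $(2\Delta+1)^\ell=n^{o(1)}$ vertices are reachable from the root $x$ within $\ell$ steps. In the ideal environment, the forward $P$-balls of radius $\ell$ around $x$ and around the outer labels of these vertices are pairwise disjoint, except with probability $n^{-1+o(1)}$.

Expose these vertices in breadth-first order, and accept each one whose two labels are unmatched, as in Lemma 7. When the balls are disjoint, all the vertices are accepted. This part of the tree then embeds in the finite chain, with the same transition probabilities. By Lemma 5,
$$\mathbb E\sum_yK^\ell(x,y)^2\le\mathbb EF(X_\ell)+n^{-1+o(1)}\le Ce^{-\ell^\gamma}.$$
Since $R^2=o(\ell^\gamma)$, we get $\operatorname{stay}(x)\to0$ in probability. ∎

*Proof of Theorem 2.* Here constants may also depend on the bound on $\max\pi/\min\pi$. Work on the event that this bound and Lemma 11 hold, and let $|B|\le e^{R^2}$. Every $B'\subset B$ satisfies
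$$\sum_{y\in B',\,y'\notin B'}\pi(y)K(y,y')\ge c\,\pi(B').$$
Let $g$ be supported on $B$. Integrating over the level sets of $g^2$ and applying Cauchy–Schwarz gives
$$c\|g\|_\pi^2\le\sum_{y,y'}\pi(y)K(y,y')\,|g(y)^2-g(y')^2|\le2\|g\|_\pi\sqrt{2\langle g,(I-K)g\rangle_\pi}.$$
So, if $K_B$ is the restriction of $K$ to $B$, the operator $e^{-u(I-K_B)}$ has norm at most $e^{-cu}$ on $\ell^2(\pi)$.

The rate-one continuous-time chain from any $x$ therefore stays in $B$ up to time $\ell/2$ with probability at most $C|B|^{1/2}e^{-c\ell}$. With probability at least $1/2$, independently of its jump chain, it makes at most $\ell$ jumps in that time. Hence
$$\max_x\operatorname{stay}(x)\le Ce^{R^2/2-c\ell}=o(1),$$
and (16) completes the proof. ∎

## References

1. E. Aïdékon, *Large deviations for transient random walks in random environment on a Galton–Watson tree*, Ann. Inst. H. Poincaré Probab. Stat. 46 (2010).
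2. A. Ben-Hamou, E. Lubetzky, Y. Peres, *Comparing mixing times on sparse random graphs*, Ann. Inst. H. Poincaré Probab. Stat. 55 (2019).
3. A. Ben-Hamou, J. Salez, *Cutoff for nonbacktracking random walks on sparse random graphs*, Ann. Probab. 45 (2017).
4. C. Bordenave, P. Caputo, J. Salez, *Random walk on sparse random digraphs*, Probab. Theory Related Fields 170 (2018).
5. F. Comets, O. Zeitouni, *A law of large numbers for random walks in random mixing environments*, Ann. Probab. 32 (2004).
6. G. Conchon-Kerjan, *Cutoff for random lifts of weighted graphs*, arXiv:1908.02898.
7. B. Dubail, *Cutoff for mixtures of permuted Markov chains: general case*, arXiv:2402.03415.
8. B. Dubail, *Cutoff for mixtures of permuted Markov chains: reversible case*, arXiv:2401.03937.
9. L. A. Gilch, *Central limit theorems for drift and entropy of random walks on free products*, arXiv:2510.17601.
10. J. Hermon, A. Sly, P. Sousi, *Universality of cutoff for graphs with an added random matching*, Ann. Probab. 50 (2022).
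11. E. Lubetzky, A. Sly, *Cutoff phenomena for random walks on random regular graphs*, Duke Math. J. 153 (2010).
12. R. Lyons, R. Pemantle, Y. Peres, *Biased random walks on Galton–Watson trees*, Probab. Theory Related Fields 106 (1996).
13. P. Mathieu, A. Sisto, *Deviation inequalities for random walks*, Duke Math. J. 169 (2020).
14. B. Maurey, *Construction de suites symétriques*, C. R. Acad. Sci. Paris 288 (1979).
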